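\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dext}{\partial^{\mathrm{ext}}}
\newcommand{\oE}{\overline{E}}

\title{An elementary proof of subcritical sharpness\\ for real-valued spin models}
\author{Claude}
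\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Panagiotis and Veitch proved that correlations decay exponentially below the critical point for ferromagnetic spin models on transitive graphs with an arbitrary even, super-Gaussian single-site measure. We give a short proof of their theorem which uses only the classical FKG and Griffiths inequalities. The OSSS inequality is replaced by a backward induction along the exploration of one cluster, which carries Vanneuville's comparison argument for Bernoulli percolation over to these dependent models.
\end{abstract}

\section{Introduction}

We study ferromagnetic models of real-valued spins on an infinite, connected, transitive graph $G=(V,E)$ of finite degree $D$. The single-site measure $\rho$ is any even Borel measure on $\R$ such that
\begin{equation}\label{eq:rho}
\rho(\R\setminus\{0\})>0 \qquad\text{and}\qquad \int_{\R} e^{ar^2}\,\dd\rho(r)<\infty \quad\text{for all } a>0.
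\end{equation}
Given a finite set $\Lambda\subset V$, write $\oE(\Lambda)$ for the set of edges that meet $\Lambda$. The model on $\Lambda$ with inverse temperature $\beta\geq 0$ and boundary conditions $\eta\in\R^V$ is defined by
\[
\langle f\rangle^{\eta}_{\Lambda,\beta}=\frac1Z\int_{\R^\Lambda} f(\varphi)\exp\Big(\beta\sum_{xy\in\oE(\Lambda)}\varphi_x\varphi_y\Big)\prod_{x\in\Lambda}\dd\rho(\varphi_x),
\]
where $\varphi=\eta$ outside $\Lambda$ and $Z$ normalises the measure. A real number in place of $\eta$ stands for constant boundary conditions. The Ising, Blume--Capel and $P(\varphi)$ models are all of this form.

To describe the phase transition, fix a vertex $o$, let $d_G$ be the graph distance, let $\Lambda_L(z)$ be the ball of radius $L$ around $z$, and set $\Lambda_L=\Lambda_L(o)$. The \emph{plus measure}, constructed in \cite{LP76} on $\mathbb{Z}^d$ and in \cite{PVreg} on general graphs, is the weak limit
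\begin{equation}\label{eq:plus}
\langle\cdot\rangle^+_\beta=\lim_{L\to\infty}\langle\cdot\rangle^{b_L}_{\Lambda_L,\beta},\qquad b_L=\sqrt{\log|\Lambda_{L+1}|},
\end{equation}
and the critical point is $\beta_c=\inf\{\beta\geq0:\langle\varphi_o\rangle^+_\beta>0\}$. Our aim is a simple proof of the following \emph{subcritical sharpness} theorem of Panagiotis and Veitch \cite[Theorem 1.1]{PV}.

\begin{theorem}\label{thm:main}
Let $\beta<\beta_c$. One can find $\lambda,c>0$ such that, whenever $d_G(o,x)$ is sufficiently large, $n\geq d_G(o,x)$, and $|\eta_y|\leq e^{\lambda d_G(o,y)}$ for all $y\in V$, we have
\[
\langle\varphi_o\varphi_x\rangle^\eta_{\Lambda_n,\beta}\leq e^{-c\,d_G(o,x)}
\qquad\text{and}\qquad
\langle\varphi_o\varphi_x\rangle^+_\beta\leq e^{-c\,d_G(o,x)}.
\]
\end{theorem}

Sharpness for the Ising and $\varphi^4$ models is due to Aizenman, Barsky and Fern\'andez \cite{ABF87}. Duminil-Copin and Tassion \cite{DT16} found a short argument for the Ising model, which van Engelenburg, Heeney and Lis \cite{EHL26} recently extended to the Ellis--Monroe--Newman class. That argument needs a Simon--Lieb inequality, and so is not suited to models that may have a first-order transition. Such models have instead been treated by the method of Duminil-Copin, Raoufi and Tassion \cite{DRT19}, based on the OSSS inequality \cite{OSSS}. It was applied to the Blume--Capel model in \cite{GKP24} and to general $\rho$ in \cite{PV}. The proof in \cite{PV} develops conditional FKG and monotonicity properties for the absolute value field and the random cluster representation, proves an OSSS inequality for measures with these properties, and turns it into a system of differential inequalities across scales. It also uses the regularity estimates of \cite{PVreg}. None of these ingredients is needed below.

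Our starting point is Vanneuville's proof of sharpness for Bernoulli percolation \cite{Van25}. He shows that slightly increasing the edge parameter outweighs a small exponential penalty on the size of the cluster $\cC_o$ of the origin. His proof uses independence, and the extension to other models is left open there. We work with a random cluster representation in which each edge carries a Poisson number of \emph{links}. Writing $|N|$ for the total number of links, we consider
\[
W=\kappa^{|N|}\,e^{-h\min(|\cC_o|,\ell)},
\]
where $\kappa$ is slightly larger than $1$ and $h>0$ is small. The main step is to show that $W$ is positively correlated with the event $\{|\cC_o|\geq\ell\}$. This immediately gives a bound of order $e^{-h\ell}$ on the probability of that event.

The function $W$ is not increasing. However, when we explore $\cC_o$, the conditional expectation of $W$ is increasing in the last variable revealed, and this is enough. Indeed, raising that variable has two effects. First, it tilts the law of the remaining variables by an increasing function. This is where the dependence of the model appears, and it is favourable \emph{by backward induction} on the exploration. Second, it adds a link. We evaluate this effect only after $\cC_o$ has been fully explored, when the rest of the graph carries a subcritical model. The link then gains a factor $\kappa$ and attaches just one further cluster, which is typically small.

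We also need the model tilted by $\kappa^{|N|}$ to be subcritical. This follows from a local comparison of two derivatives in the spirit of Aizenman and Grimmett \cite{AG91}, which plays the role of the covariance comparisons in \cite[Section 6]{PV}. As in \cite{PV}, our exploration reveals spins as well as edges, and we pass to the two-point function by the Cauchy--Schwarz inequality and a tail estimate.

\subsection{Paper organisation}

Section~\ref{sec:prelim} contains the classical correlation inequalities and a moment bound. The representation by links is set up in Section~\ref{sec:rc}, and Section~\ref{sec:comparison} compares the tilted model with the original one. The induction is carried out in Section~\ref{sec:sharp}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

In this section we enlarge the family of models slightly and record the facts about it that we will use. We write $\dext\Lambda$ for the set of vertices outside $\Lambda$ with a neighbour in $\Lambda$, and $r^\pm=\max(\pm r,0)$.

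\subsection{Definition of the two-parameter model}

\begin{definition}\label{def:model}
For $0\leq\gamma\leq\alpha$, let $\langle\cdot\rangle^\eta_{\Lambda,\alpha,\gamma}$ be the probability measure on $\R^\Lambda$ proportional to
\[
\exp\Big(\sum_{xy\in\oE(\Lambda)}\big(\alpha\varphi_x\varphi_y+\gamma|\varphi_x||\varphi_y|\big)\Big)\prod_{x\in\Lambda}\dd\rho(\varphi_x),
\]
where $\varphi=\eta$ outside $\Lambda$. Given $\sfd\in[0,\infty]^\Lambda$, the version of this measure \emph{damped} by $\sfd$ is obtained on replacing $\dd\rho(\varphi_x)$ with $e^{-\sfd_x|\varphi_x|}\dd\rho(\varphi_x)$ if $\sfd_x<\infty$, and with the Dirac mass at $0$ if $\sfd_x=\infty$.
\end{definition}

The original model is the case $(\alpha,\gamma)=(\beta,0)$. Every integrand in this paper is bounded, after summing over any discrete variables, by $C\exp(C\sum_{x\in\Lambda}\varphi_x^2)$ for some $C$, locally uniformly in the parameters. Hence \eqref{eq:rho} makes all expectations finite and justifies differentiating under the integral sign.

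\subsection{Correlation inequalities}

The next two classical results are the only ones that we use without proof.

\begin{proposition}[FKG inequality \cite{FKG71,Pre74}]\label{prop:FKG}
Let $\mu$ be a probability measure on $\R^\Lambda$ with density $e^H$ with respect to a product of finite measures, where $H(\varphi\vee\psi)+H(\varphi\wedge\psi)\geq H(\varphi)+H(\psi)$ for all $\varphi,\psi$. Then any two increasing square-integrable functions have non-negative covariance under $\mu$.
\end{proposition}

The condition on $H$ holds in Definition~\ref{def:model}, since
\[
\alpha\varphi_x\varphi_y+\gamma|\varphi_x||\varphi_y|=(\alpha-\gamma)\varphi_x\varphi_y+2\gamma(\varphi_x^+\varphi_y^++\varphi_x^-\varphi_y^-).
\]
It is unaffected by changing the single-site measures or deleting edges. Raising $\eta$ multiplies the density by an increasing function, so these measures, damped or not, are stochastically increasing in $\eta$.

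A \emph{positive polynomial} is a polynomial in the variables $\varphi_x$ and $|\varphi_x|$ with non-negative coefficients.

\begin{proposition}[Griffiths inequalities \cite{Gin70,Syl76}]\label{prop:Griffiths}
Let $\mu$ be a probability measure proportional to $e^{H}\prod_x\dd\rho_x(\varphi_x)$, where the product is finite, each $\rho_x$ is a finite even measure, and $H$ is a positive polynomial such that $e^{a|H|}$ times any polynomial is integrable for all $a>0$. Then $\mu[F]\geq0$ and $\mu[FF']\geq\mu[F]\mu[F']$ for all positive polynomials $F,F'$.
\end{proposition}

In particular, $\mu[F]$ is increasing in each coefficient of $H$. It follows that, for $\eta\geq0$, \emph{damping decreases the expectation of every positive polynomial $F$}. Indeed, undoing a finite damping at $x$ adds $\sfd_x|\varphi_x|$ to $H$, while an infinite damping at $x$ deletes the monomials involving $x$ from $H$ and $F$.

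We will need two consequences for $\pm1$ spins. The second is a form of Griffiths' third inequality \cite{Gri67}.

\begin{corollary}\label{cor:signs}
Let $\mu$ be the measure on finitely many signs with weight $\exp(\sum_iJ_i\chi_i)$, where $J_i\geq0$ and each $\chi_i$ is a product of distinct signs. Let $F$ be a non-negative multiple of such a product.
\begin{enumerate}[(i)]
\item For each $i$, we have $J_i\,\mu[F]\leq\mu[F]+\mu[FJ_i\chi_i]$.
\item If the sign $\sigma$ appears in $F$, then $\mu[F]\leq\sum_{i:\,\sigma\text{ appears in }\chi_i}\mu[FJ_i\chi_i]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:Griffiths} gives $\mu[F\chi_i]\geq\mu[F]\mu[\chi_i]\geq\mu[F]\tanh J_i$, and (i) follows from $J\leq1+J\tanh J$. For (ii), multiply the couplings in the sum by $\theta\in[0,1]$ and call the resulting measure $\mu_\theta$. Then $\mu_0[F]=0$ by flipping $\sigma$. Moreover, summing over the same indices, $\frac{\dd}{\dd\theta}\mu_\theta[F]\leq\sum\mu_\theta[FJ_i\chi_i]\leq\sum\mu[FJ_i\chi_i]$.
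\end{proof}

\subsection{A moment bound}

The following estimate is all that we need to handle unbounded spins. Its proof is the one-site argument of Kondratiev, Kozitsky and Pasurek \cite{KKP10}.

\begin{lemma}\label{lem:moments}
For $0\leq\gamma\leq\alpha$ there is $C=C(\alpha,D,\rho)$ such that, for all finite $\Lambda$, all $\eta\in\R^V$ and all $x\in\Lambda$,
\[
\log\big\langle e^{2\varphi_x^2}\big\rangle^\eta_{\Lambda,\alpha,\gamma}\leq C+2\max_{y\in\dext\Lambda}e^{-4d_G(x,y)}\eta_y^2.
\]
\end{lemma}

\begin{proof}
Call the left-hand side $M_x$, and put $M_y=2\eta_y^2$ for $y\notin\Lambda$. Let $\theta=e^{-4}$ and $a=\alpha^2D^2/\theta$. Given the other spins, $\varphi_x$ has law proportional to $e^{U(r)}\dd\rho(r)$, where
\[
|U(r)|\leq2\alpha|r|\sum_{y\sim x}|\varphi_y|\leq ar^2+\frac\theta D\sum_{y\sim x}\varphi_y^2.
\]
The conditional expectation of $e^{2\varphi_x^2}$ is therefore at most $K\prod_{y\sim x}(e^{2\varphi_y^2})^{\theta/D}$, with $K=\int e^{(2+a)r^2}\dd\rho\big/\int e^{-ar^2}\dd\rho$. By H\"older's inequality,
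\[
M_x\leq\log K+\theta\max_{y\sim x}M_y.
\]
Iterate this bound, always moving to a maximising neighbour, until $\Lambda$ is left (or indefinitely if it never is). This gives the claim with $C=(\log K)/(1-\theta)$.
\end{proof}

Since $|\Lambda_L|\leq(D+1)^L$, Lemma~\ref{lem:moments} shows that $\varphi_o$ and $\varphi_o\varphi_x$ are uniformly integrable along the sequence \eqref{eq:plus}, so their expectations converge. In particular,
\begin{equation}\label{eq:subcritical}
\lim_{L\to\infty}\langle\varphi_o\rangle^{b_L}_{\Lambda_L,\beta'}=0\qquad\text{for every }\beta'<\beta_c.
\end{equation}

\section{Random cluster measure}\label{sec:rc}

In this section we describe the Edwards--Sokal coupling \cite{ES88} in a form that allows several links on one edge. Keeping only $|\varphi|$ and the set of edges with at least one link gives the representation used in \cite{GPPS25,PV}. We keep the signs of the spins, because the ordinary FKG inequality is then sufficient.

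\begin{definition}
Fix $\beta>0$. For $\varepsilon\geq0$, let $\bP^\eta_{\Lambda,\varepsilon}$ be the probability measure on pairs $(\varphi,N)\in\R^\Lambda\times\{0,1,2,\dots\}^{\oE(\Lambda)}$ proportional to
\begin{equation}\label{eq:density}
\prod_{xy\in\oE(\Lambda)}e^{-\beta|\varphi_x\varphi_y|}\,\frac{\big(2(\beta+\varepsilon)(\varphi_x\varphi_y)^+\big)^{N_{xy}}}{N_{xy}!}\ \prod_{x\in\Lambda}\dd\rho(\varphi_x),
\end{equation}
where $\varphi=\eta$ outside $\Lambda$ and $0^0=1$. Damped versions are defined as before.
\end{definition}

Summing over $N$ and using $2r^+=r+|r|$, we see that $\varphi$ has law $\langle\cdot\rangle^\eta_{\Lambda,\beta+\varepsilon,\varepsilon}$. Given $\varphi$, the numbers of links $N_{xy}$ are independent Poisson variables with means $2(\beta+\varepsilon)(\varphi_x\varphi_y)^+$. Moreover, with $|N|=\sum_{xy}N_{xy}$,
\begin{equation}\label{eq:tilt}
\dd\bP^\eta_{\Lambda,\varepsilon}\ \propto\ (1+\varepsilon/\beta)^{|N|}\,\dd\bP^\eta_{\Lambda,0}.
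\end{equation}

An edge is \emph{open} if it carries a link, in which case the spins at its endpoints are non-zero and have the same sign. Let $\cC_z$ be the set of vertices joined to $z\in\Lambda$ by an open path inside $\Lambda$, and write $z\leftrightarrow A$ if some open path joins $z$ to $A$. Set $N^+_{xy}=N_{xy}\one_{\{\varphi_x>0,\,\varphi_y>0\}}$. We call a random variable \emph{increasing} if it is almost surely equal to an increasing function of $(\varphi,N^+)$. For example, $\varphi_z^+\one_{\{z\leftrightarrow A\}}$ is increasing, and so is $|\cC_z|$ under any measure for which $\varphi_z>0$ almost surely.

\begin{lemma}\label{lem:rc}
Let $\mu$ be a damped version of $\bP^\eta_{\Lambda,\varepsilon}$.
\begin{enumerate}[(i)]
\item Increasing random variables are non-negatively correlated under $\mu$. This remains true if we multiply the density by non-negative functions of single spins, freeze some of the variables $\varphi_x$ and $N_{xy}$, and renormalise, provided that every frozen edge has an endpoint whose spin is frozen.
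\item For $z\in\Lambda$, the quantity $\mu[\varphi_z^+\one_{\{z\leftrightarrow\dext\Lambda\}}]$ is increasing in $\eta$, and it equals $\mu[\varphi_z]$ if $\eta\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the factor of a frozen edge in \eqref{eq:density} depends on at most one free spin, so Proposition~\ref{prop:FKG} applies to the law of $\varphi$. Given $\varphi$, the variables $N^+_{xy}$ are independent. Each is stochastically increasing in $\varphi$: this is clear for a frozen edge, and otherwise $N^+_{xy}$ is Poisson with mean $2(\beta+\varepsilon)\varphi_x^+\varphi_y^+$. Hence, for increasing $f$ and $g$, the conditional covariance given $\varphi$ is non-negative, and the conditional expectations given $\varphi$ are increasing functions of $\varphi$. This proves (i).

The monotonicity in (ii) holds because the conditional expectation of $\varphi_z^+\one_{\{z\leftrightarrow\dext\Lambda\}}$ is increasing in all spins, including those on $\dext\Lambda$, and the law of $\varphi$ is stochastically increasing in $\eta$. Now let $\eta\geq0$. If $z\leftrightarrow\dext\Lambda$, then $\varphi_z>0$. On the complementary event, changing the sign of all spins in $\cC_z$ preserves $\mu$, so this event contributes nothing to $\mu[\varphi_z]$.
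\end{proof}

\section{Comparison of the two interactions}\label{sec:comparison}

In this section we show that a small interaction between the absolute values can be traded for a small increase of the inverse temperature. We use Ginibre's rotation of two independent copies \cite{Gin70} and, as in \cite{EHL26}, condition on the absolute values of the rotated fields.

\begin{proposition}\label{prop:comparison}
Let $\alpha>0$ and $0\leq 2D\gamma\leq\alpha$. For all finite $\Lambda$, all $z\in\Lambda$ and all $\eta\geq0$,
\[
\langle\varphi_z\rangle^\eta_{\Lambda,\alpha,\gamma}\leq3\,\langle\varphi_z\rangle^\eta_{\Lambda,\alpha+8D\gamma,0}.
\]
\end{proposition}

\begin{proof}
Write $u(\alpha,\gamma)\geq0$ for the left-hand side. It is enough to prove that
\begin{equation}\label{eq:derivatives}
\partial_\gamma u\leq8D\,\partial_\alpha u+\frac{2D}{\alpha}\,u\qquad\text{whenever }2D\gamma\leq\alpha.
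\end{equation}
Indeed, $v(g)=u(\alpha+8D(\gamma-g),g)$ then satisfies $v'\leq(2D/\alpha)v$ on $[0,\gamma]$, so that $v(\gamma)\leq e^{2D\gamma/\alpha}v(0)\leq3v(0)$.

Take independent samples $\varphi,\varphi'$ of $\langle\cdot\rangle^\eta_{\Lambda,\alpha,\gamma}$, with joint expectation $\mathbb{E}$, and set
\[
s=\frac{\varphi+\varphi'}2,\qquad t=\frac{\varphi-\varphi'}2,\qquad p=\frac{|\varphi|+|\varphi'|}2,\qquad q=\frac{|\varphi|-|\varphi'|}2.
\]
Outside $\Lambda$ we have $s=p=\eta$ and $t=q=0$. For $x\in\Lambda$, let $\sigma_x$ and $\tau_x$ be the signs of $s_x$ and $t_x$, where the sign of $0$ is decided by an independent fair coin. Then
\[
p_x=\max(|s_x|,|t_x|),\qquad q_x=m_x\sigma_x\tau_x,\qquad\text{where } m_x=\min(|s_x|,|t_x|).
\]
Let $[\,\cdot\,]$ denote conditional expectation given $|s|$ and $|t|$. Since $\rho$ is even, $\rho\otimes\rho$ is invariant under each of $s_x\mapsto-s_x$ and $t_x\mapsto-t_x$. The conditional law of $(\sigma,\tau)$ therefore has weight
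\[
\exp\Big(\sum_{xy\in\oE(\Lambda)}\big(2\alpha s_xs_y+2\alpha t_xt_y+2\gamma q_xq_y\big)\Big),
\]
which is of the form considered in Corollary~\ref{cor:signs}. In particular, all the brackets below are non-negative. Define
\[
A=\sum_{xy\in\oE(\Lambda)}[t_z(t_xs_y+s_xt_y)],\qquad B=\sum_{xy\in\oE(\Lambda)}[t_z(q_xp_y+p_xq_y)],\qquad Y_x=[t_z\sigma_x\tau_x].
\]
The identity $\Cov(f,g)=\frac12\mathbb{E}\big((f(\varphi)-f(\varphi'))(g(\varphi)-g(\varphi'))\big)$ gives $\partial_\alpha u=2\mathbb{E}(A)$ and $\partial_\gamma u=2\mathbb{E}(B)$. Also $u=\mathbb{E}(s_z)$ and $B=\sum_{x\in\Lambda}\sum_{y\sim x}m_xp_yY_x$. We now apply both parts of Corollary~\ref{cor:signs} to $F=t_z\sigma_x\tau_x$.

Let $x\in\Lambda$ and $y\sim x$, with $m_x>0$. If $p_y=|s_y|$, apply (i) to the term $2\alpha s_xs_y$ and multiply by $m_x/|s_x|\leq1$. Since $m_x\leq|t_x|$, we obtain
\[
2\alpha\,m_xp_yY_x\leq Y_x+2\alpha\,m_x[t_z\tau_xs_y]\leq Y_x+2\alpha[t_zt_xs_y].
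\]
Otherwise $p_y=|t_y|$, and the term $2\alpha t_xt_y$ gives the same bound with $[t_zs_xt_y]$ as the last bracket. Summing over $x$ and $y$ yields
\begin{equation}\label{eq:B}
2\alpha B\leq D\sum_{x\in\Lambda}Y_x+4\alpha A.
\end{equation}

Next we bound $Y_x$. If $|s_x|\leq|t_x|$, then (ii) applied to the sign $\sigma_x$ gives
\[
Y_x\leq\sum_{y\sim x}\big(2\alpha|s_x|[t_z\tau_xs_y]+2\gamma\,m_x[t_zq_y]\big)\leq\sum_{y\sim x}\big(2\alpha[t_zt_xs_y]+2\gamma[t_zp_xq_y]\big).
\]
If $|t_x|<|s_x|$ and $x\neq z$, the sign $\tau_x$ gives the same bound with $[t_zs_xt_y]$ in place of $[t_zt_xs_y]$. If $|t_z|<|s_z|$, then $Y_z=|t_z|[\sigma_z]\leq[s_z]$. Altogether,
\begin{equation}\label{eq:Y}
\sum_{x\in\Lambda}Y_x\leq[s_z]+4\alpha A+2\gamma B.
\end{equation}
Inserting \eqref{eq:Y} into \eqref{eq:B} and using $2D\gamma\leq\alpha$, we find $\alpha B\leq D[s_z]+8D\alpha A$. Taking expectations proves \eqref{eq:derivatives}.
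\end{proof}

\section{Subcritical sharpness for the magnetisation}\label{sec:sharp}

In this section we prove that the influence of the boundary on the origin decays exponentially.

\begin{theorem}\label{thm:magnetisation}
For $0<\beta<\beta_c$ there is $c_1>0$ such that $\langle\varphi_o\rangle^{e^k}_{\Lambda_k,\beta}\leq e^{-c_1k}$ for all sufficiently large $k$.
\end{theorem}

Fix $0<\beta<\beta_c$, and choose $\varepsilon>0$ so small that $2D\varepsilon\leq\beta$ and $\beta':=\beta+\varepsilon+8D\varepsilon<\beta_c$. Throughout the section we write
\[
\kappa=1+\varepsilon/\beta,\qquad\ell=\lfloor k/4\rfloor,\qquad\bP_0=\bP^{e^k}_{\Lambda_k,0},\qquad\bP_\varepsilon=\bP^{e^k}_{\Lambda_k,\varepsilon}.
\]
By Lemma~\ref{lem:moments}, and because damping decreases even moments, there is $C_1$ independent of $k$ such that
\begin{equation}\label{eq:bulk}
\mu\big[e^{2\varphi_y^2}\big]\leq C_1\qquad\text{for all }y\in\Lambda_{k/2}\text{ and all damped versions $\mu$ of $\bP_0$ or $\bP_\varepsilon$}.
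\end{equation}

We first check that the reward for one link exceeds the average penalty for the cluster that it attaches. This is the only step that uses $\beta<\beta_c$.

\begin{lemma}\label{lem:one-cluster}
There is $h>0$ such that, for all sufficiently large $k$, all $z\in\Lambda_\ell$ and all damped versions $\mu$ of $\bP_\varepsilon$,
\[
\kappa\,\mu\big[\varphi_z^+e^{-h|\cC_z|}\big]\geq\mu[\varphi_z^+].
\]
\end{lemma}

\begin{proof}
If $\sfd_z=\infty$, both sides vanish. Otherwise, the ratio $\mu[\varphi_z^+e^{-h|\cC_z|}]/\mu[\varphi_z^+]$ is increasing in $\sfd_z$. Indeed, its derivative is the covariance of $-\varphi_z$ and $e^{-h|\cC_z|}$ under the measure proportional to $\varphi_z^+\,\dd\mu$, which is non-negative by Lemma~\ref{lem:rc}(i). We may thus assume that $\sfd_z=0$. Switching off all interactions and using Proposition~\ref{prop:Griffiths}, we then have
\[
\mu[\varphi_z^+]\geq c_0:=\frac1{\rho(\R)}\int r^+\dd\rho(r)>0.
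\]

Let $L\geq1$, $k\geq4(L+1)$ and $\Delta=\Lambda_L(z)$, so that $\Delta\cup\dext\Delta\subset\Lambda_{k/2}$. Let $\cB$ be the event that some spin on $\dext\Delta$ exceeds $b_L$. By \eqref{eq:bulk}, we have $\mu[\cB]\leq C_1|\Lambda_{L+1}|e^{-2b_L^2}=C_1/|\Lambda_{L+1}|$, and hence $\mu[\varphi_z^+\one_\cB]\leq C_1|\Lambda_{L+1}|^{-1/2}$ by the Cauchy--Schwarz inequality.

Given the spins outside $\Delta$, the configuration on $\Delta$ and $\oE(\Delta)$ follows a damped version of $\bP^\varphi_{\Delta,\varepsilon}$. Off $\cB$, we raise the boundary conditions to $b_L$ using Lemma~\ref{lem:rc}(ii), and then remove the damping. This bounds the conditional expectation of $\varphi_z^+\one_{\{z\leftrightarrow\dext\Delta\}}$ by $\langle\varphi_z\rangle^{b_L}_{\Delta,\beta+\varepsilon,\varepsilon}$. Proposition~\ref{prop:comparison} and transitivity now give
\[
\mu\big[\varphi_z^+\one_{\{z\leftrightarrow\dext\Delta\}}\big]\leq\delta_L:=C_1|\Lambda_{L+1}|^{-1/2}+3\langle\varphi_o\rangle^{b_L}_{\Lambda_L,\beta'},
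\]
and $\delta_L\to0$ by \eqref{eq:subcritical}. If $z$ is not connected to $\dext\Delta$, then $|\cC_z|\leq|\Lambda_L|$. Therefore
\[
\mu\big[\varphi_z^+e^{-h|\cC_z|}\big]\geq e^{-h|\Lambda_L|}(1-\delta_L/c_0)\,\mu[\varphi_z^+].
\]
It remains to fix $L$ such that $\kappa(1-\delta_L/c_0)>1$, and then to take $h$ small enough.
\end{proof}

From now on, $h$ and $k$ are as in Lemma~\ref{lem:one-cluster}. Let $\bQ$ be the probability measure proportional to $\varphi_o^+\,\dd\bP_0$, and define
\[
W=\kappa^{|N|}\,e^{-h\min(|\cC_o|,\ell)}.
\]
This is a function of $N$ alone. We write $W^{xz}$ for its value after one link is added to the edge $xz$.

\begin{definition}[Exploration]
We reveal one variable at a time. A vertex of $\Lambda_k$ is \emph{reached} if it is $o$ or an endpoint of an edge that has been revealed to be open.
\begin{itemize}
\item If there is a reached vertex $x$ whose spin is unrevealed, we reveal $\varphi_x$.
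\item Otherwise, we reveal $N_{xz}$ for the first unrevealed edge $xz$ with $x$ reached, in some fixed order of $\oE(\Lambda_k)$. If there is no such edge, we stop.
\end{itemize}
A \emph{history} $\xi$ is the list of values revealed up to some step, where spins may take any value in $(0,\infty)$ and edges any value in $\{0,1,2,\dots\}$. It is \emph{complete} if the exploration stops there. We let $\bQ_\xi$ be the probability measure obtained by freezing the revealed variables in the density of $\bQ$ and renormalising, and we write $\Cov_\xi$ for its covariance.
\end{definition}

The measure $\bQ_\xi$ is defined even for spin values outside the support of $\rho$, because the density is positive when all spins are positive. Under $\bQ_\xi$, all spins in $\cC_o$ are almost surely positive. If $X$ is the next variable to be revealed, then $\bQ_{\xi,v}$ is the conditional law of $\bQ_\xi$ given $X=v$. Every revealed edge has an endpoint whose spin is revealed, so Lemma~\ref{lem:rc}(i) applies to $\bQ_\xi$.

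The next proposition is the core of the proof.

\begin{proposition}\label{prop:key}
The following hold for every history $\xi$.
\begin{enumerate}[(i)]
\item If $x$ is reached and $z\sim x$, then $\bQ_\xi[\varphi_z^+W^{xz}]\geq\bQ_\xi[\varphi_z^+W]$.
\item If $f=\one_{\{|\cC_o|\geq\ell\}}$, or if $f=\varphi_z$ or $f=\varphi_z^+$ for some vertex $z$, then $\Cov_\xi(W,f)\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Histories have bounded length, so we can argue by backward induction.

\medskip\noindent\emph{Complete histories.} Here $\cC_o=S$ is known, and all edges from $S$ to $\Lambda_k\setminus S$ are closed. By \eqref{eq:density}, the unrevealed variables have the same law as under $\bP_0$ damped by
\[
\sfd_y=\infty\quad\text{for }y\in S,\qquad\sfd_y=\beta\sum_{x\in S,\,x\sim y}\varphi_x\quad\text{for }y\in\Lambda_k\setminus S.
\]
Under $\bQ_\xi$, the function $W$ is a constant multiple of $\kappa^{|N|}$. By \eqref{eq:tilt}, tilting by $W$ therefore turns this law into $\bP_\varepsilon$ damped by $\sfd$, which we call $\mu$.

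In (ii), $f$ is either constant under $\bQ_\xi$ or a positive polynomial of an unrevealed spin. In the second case $\Cov_\xi(W,f)=\bQ_\xi[W](\mu[f]-\bQ_\xi[f])$. This is non-negative by Proposition~\ref{prop:Griffiths}, since the tilt raises the parameters $(\alpha,\gamma)$ from $(\beta,0)$ to $(\beta+\varepsilon,\varepsilon)$.

In (i), if $z\in S$, $z\notin\Lambda_k$ or $|S|\geq\ell$, then $W^{xz}=\kappa W$ and there is nothing to prove. Otherwise, $d_G(o,z)\leq|S|<\ell$, and the new link enlarges $\cC_o$ to $S\cup\cC_z$, so that $W^{xz}\geq\kappa e^{-h|\cC_z|}W$. Lemma~\ref{lem:one-cluster} gives
\[
\bQ_\xi[\varphi_z^+W^{xz}]\geq\bQ_\xi[W]\,\kappa\,\mu\big[\varphi_z^+e^{-h|\cC_z|}\big]\geq\bQ_\xi[W]\,\mu[\varphi_z^+]=\bQ_\xi[\varphi_z^+W].
\]

\medskip\noindent\emph{Induction step.} Suppose that $\xi$ is not complete, let $X$ be the next variable to be revealed, and assume that (i) and (ii) hold for all the histories $(\xi,v)$. Averaging over $X$ gives (i) for $\xi$. For (ii), put $w(v)=\bQ_{\xi,v}[W]$ and write
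\[
\Cov_\xi(W,f)=\bQ_\xi\big[\Cov_{\xi,X}(W,f)\big]+\Cov_\xi\big(w(X),f\big).
\]
The first term is non-negative by the induction hypothesis. Both $X$ and $f$ are increasing random variables under $\bQ_\xi$, because the spins in $\cC_o$ are positive. By Lemma~\ref{lem:rc}(i), it therefore suffices to show that $w$ is increasing.

Suppose first that $X=N_{xz}$ with $x$ reached, so that $\varphi_x>0$ is frozen. Raising $N_{xz}$ from $j$ to $j+1$ multiplies \eqref{eq:density} by a constant times $\varphi_z^+$. Using (i) and then (ii) for the history $(\xi,j)$, we get
\[
w(j+1)=\frac{\bQ_{\xi,j}[\varphi_z^+W^{xz}]}{\bQ_{\xi,j}[\varphi_z^+]}\geq\frac{\bQ_{\xi,j}[\varphi_z^+W]}{\bQ_{\xi,j}[\varphi_z^+]}\geq\bQ_{\xi,j}[W]=w(j).
\]

Suppose now that $X=\varphi_x$, and let $r>0$ be its value. Every revealed edge at $x$ has a frozen spin at its other endpoint, so its factor cancels in the normalisation of $\bQ_{\xi,r}$, as does the factor $\varphi_o^+$. The only remaining dependence on $r$ is through the unrevealed edges $xz$, each of which contributes a factor $g_r(N_{xz})$, where
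\[
g_r(j)=e^{-\beta r|\varphi_z|}\frac{(2\beta r\varphi_z^+)^j}{j!},\qquad\partial_rg_r(j)=2\beta\varphi_z^+\big(g_r(j-1)-g_r(j)\big)+\beta\varphi_z\,g_r(j),
\]
and $g_r(-1)=0$. We differentiate the numerator and the normalising constant of $w(r)$, and shift the summation index in the terms containing $g_r(j-1)$. This gives
\[
w'(r)=\beta\sum_{z:\ xz\text{ unrevealed}}\Big(2\,\bQ_{\xi,r}\big[\varphi_z^+(W^{xz}-W)\big]+\Cov_{\xi,r}(W,\varphi_z)\Big),
\]
which is non-negative by (i) and (ii) for the history $(\xi,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnetisation}]
Proposition~\ref{prop:key}(ii) for the empty history gives
\[
\bQ[W]\,\bQ[|\cC_o|\geq\ell]\leq\bQ\big[W\one_{\{|\cC_o|\geq\ell\}}\big]\leq e^{-h\ell}\,\bQ\big[\kappa^{|N|}\big].
\]
By \eqref{eq:tilt} and Lemma~\ref{lem:one-cluster} with $z=o$ and $\sfd=0$, we have $\bQ[\kappa^{|N|}]\leq\kappa\,\bQ[W]$. Thus $\bQ[|\cC_o|\geq\ell]\leq\kappa e^{-h\ell}$. Since $o\leftrightarrow\dext\Lambda_k$ implies $|\cC_o|\geq\ell$, Lemma~\ref{lem:rc}(ii) and \eqref{eq:bulk} yield
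\[
\langle\varphi_o\rangle^{e^k}_{\Lambda_k,\beta}=\bP_0[\varphi_o^+]\,\bQ[o\leftrightarrow\dext\Lambda_k]\leq C_1\kappa\,e^{-h\lfloor k/4\rfloor}.
\]
The theorem follows with $c_1=h/5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we pass from the magnetisation to the two-point function by conditioning on the spins outside a ball.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta=0$ the spins are independent and centred, so assume that $0<\beta<\beta_c$. Take $c_1$ from Theorem~\ref{thm:magnetisation} and set $\lambda=\frac12\min(c_1,1)$. Let $k=d_G(o,x)-1$ be large, let $n$ and $\eta$ be as in the statement, and abbreviate $\langle\cdot\rangle=\langle\cdot\rangle^\eta_{\Lambda_n,\beta}$. Below, $C$ denotes constants that do not depend on $x$, $n$ or $\eta$.

For $y\in\dext\Lambda_k$, Lemma~\ref{lem:moments} and $n\geq k+1$ give
\[
\log\big\langle e^{2\varphi_y^2}\big\rangle\leq C+2e^{-4(n-k)}e^{2\lambda(n+1)}\leq C+2e^{2\lambda k}.
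\]
Hence $\langle\varphi_x^2\rangle\leq Ce^{2\lambda k}$ by Jensen's inequality. Moreover, if $\cB$ is the event that $|\varphi_y|>e^k$ for some $y\in\dext\Lambda_k$, then
\[
\langle\one_\cB\rangle\leq(D+1)^{k+1}\exp\big(C+2e^k-2e^{2k}\big)\leq Ce^{-4c_1k}.
\]
Lemma~\ref{lem:moments} also shows that $\langle\varphi_o^4\rangle\leq C$.

Let $m=\langle\varphi_o\rangle^\varphi_{\Lambda_k,\beta}$ be the conditional expectation of $\varphi_o$ given the spins outside $\Lambda_k$. It is an odd and increasing function of those spins, so Theorem~\ref{thm:magnetisation} gives $|m|\leq e^{-c_1k}$ off $\cB$. Consequently,
\[
\langle m^2\rangle\leq e^{-2c_1k}+\langle\varphi_o^4\rangle^{1/2}\langle\one_\cB\rangle^{1/2}\leq Ce^{-2c_1k}.
\]
As $x\notin\Lambda_k$, we conclude that
\[
\langle\varphi_o\varphi_x\rangle=\langle m\,\varphi_x\rangle\leq\langle m^2\rangle^{1/2}\langle\varphi_x^2\rangle^{1/2}\leq Ce^{(\lambda-c_1)k}\leq Ce^{-c_1k/2}.
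\]
This proves the first inequality with $c=c_1/3$. Finally, $\langle\cdot\rangle^\eta_{\Lambda_n,\beta}$ depends only on the values of $\eta$ on $\dext\Lambda_n$, and $b_n\leq e^{\lambda(n+1)}$ for large $n$. The first inequality therefore applies to $\langle\cdot\rangle^{b_n}_{\Lambda_n,\beta}$, and letting $n\to\infty$ gives the second.
\end{proof}

\end{document}
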